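\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\HF}{{\rm HF}}
\newcommand{\RF}{{\rm RF}}
\newcommand{\SH}{{\rm SH}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{{\rm id}}
\newcommand{\dint}{d_{\rm inter}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ep}{\epsilon}

\title{$C^0$-stability of barcodes in contact Hamiltonian dynamics}
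\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A contact Hamiltonian $h$ on the boundary of a Liouville domain $W$ has a Floer persistence module $\V_h$, which is known to be stable for the Shelukhin--Hofer distance. We prove stability for the $C^0$-distance between time-one maps, with the optimal local Lipschitz constant $1$. Nothing is assumed about conformal factors or about the isotopies at intermediate times. The estimate holds for the whole module when the time-one maps are close on the compactified filling. When they are close only on the boundary, it can fail for the whole module, but it holds in all action windows no longer than the minimal Reeb period. Under an index condition it then also holds for all finite bars. In particular, the barcode of a contactomorphism of the standard sphere is $C^0$-continuous and extends to contact homeomorphisms.
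\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation from the stability of contact Floer barcodes}
Let $(W,\lambda)$ be a connected Liouville domain of dimension $2n$, with boundary $(M,\xi=\ker\alpha)$ and Reeb flow $\phi_R^s$. Write $\widehat W$ for its completion and $r$ for the radial coordinate. Coefficients are in $\Z_2$ throughout. A contact Hamiltonian $h:[0,1]\times M\to\R$ generates an isotopy $\phi_h^t$, with $h\equiv1$ generating the Reeb flow. An \emph{extension} of $h$ is a Hamiltonian $H$ on $\widehat W$ equal to $rh$ for large $r$. Its time-one map is denoted by $\Phi_H$.

Merry and Uljarevi\'c \cite{MU} showed that the Floer homology of an extension is well defined and depends only on $h$, provided $\Phi_H$ has no fixed points at infinity. Let $s\#h$ generate $\phi_R^{st}\circ\phi_h^t$. The group $\HF(s\#h)$ is then defined for $s\notin\cS(\phi_h^1)$, where
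\[
\cS(\phi)=\{s\in\R \mid \phi_R^s\circ\phi \text{ has a fixed point at which it preserves }\alpha\}.
\]
Up to sign, these numbers are the time shifts of Sandon's translated points \cite{San}.

Djordjevi\'c, Uljarevi\'c and Zhang \cite{DUZ} organized the groups $\HF(s\#h)$ into a gapped module; see also \cite{DUZ2}. Their main theorem \cite[Theorem 2.1]{DUZ} says that the modules of $h$ and $g$ are $m_{h,g}$-interleaved, where
\[
m_{h,g}=2\max\Big\{\int_0^1(\max h_t-\min g_t)\,dt,\ \int_0^1(\max g_t-\min h_t)\,dt\Big\}.
\]
Independently, Cant \cite{Ca1} defined continuation maps for all $s\le s'$ and obtained an ordinary persistence module. We use his version and denote it by $\V_h$; in his notation it is the module of the inverse isotopy. He proved that the interleaving distance $\dint(\V_h,\V_g)$ is at most Shelukhin's Hofer distance \cite{Sh} in the universal cover of ${\rm Cont}_0(M,\xi)$.

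Both bounds measure isotopies. In symplectic geometry, barcodes are often continuous in a different sense as well, namely for the $C^0$-distance between time-one maps \cite{LSV,BHS}. Serraille and Stojisavljevi\'c \cite{SS} proved results of this kind for spectral invariants of non-compact prequantization spaces, and they raised the question for the invariants of \cite{DUZ}. There are three difficulties. The $C^0$-distance does not control conformal factors. A $C^0$-small contactomorphism is not known, in general, to be the end of a $C^0$-small isotopy. Finally, $\V_h$ is not determined by $\phi_h^1$. In this paper we overcome the first two and find large parts of $\V_h$ that the third does not affect.

\begin{remark}
The closest earlier work is due to Asano, Ike, Kuo and Li \cite{AIKL}. To a $C^0$-small contactomorphism of a cosphere bundle they attach a new sheaf kernel, whose interleaving distance from the identity kernel is bounded by a multiple of the $C^0$-norm. The idea of studying such a contactomorphism through the theory of nearby Lagrangians is theirs. Our results hold for arbitrary Liouville domains, and they concern the modules $\V_h$ of the given isotopies rather than a newly attached object. The use of products to obtain interleavings goes back to Kislev and Shelukhin \cite{KS}.
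\end{remark}

\subsection{Construction of window modules}\label{sec-window}
The module $\V_h$ is pointwise finite dimensional, so it has a barcode, and $\dint$ equals the bottleneck distance \cite{BL}. We disregard whether bars contain their endpoints. Let $\V_h^{\rm fin}$ be the sum of the bars of finite length.

For $0<\delta<\infty$, the \emph{window module} $\V_h^\delta$ is obtained from $\V_h$ by replacing each bar $(p,q)$, where $-\infty\le p<q\le\infty$, by the two bars
\begin{equation}\label{eq-window}
\big(p,\ \min\{q,p+\delta\}\big)\quad\text{and}\quad\big(\max\{q,p+\delta\},\ q+\delta\big),
\end{equation}
and discarding empty ones. Its value at $s$ is the Floer homology in the action window $(s-\delta,s)$; see Section \ref{sec-general}. It records the bars shorter than $\delta$, and the finite endpoints of the longer ones. We also put $\V_h^\infty=\V_h$.

Fix a Riemannian metric on $M$ for which the Reeb field $R$ has unit length and is orthogonal to $\xi$. The Reeb orbits are then geodesics. Fix $\eta>0$ such that $20\eta$ is less than the injectivity radius. Thus
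\begin{equation}\label{eq-geodesic}
d(x,\phi_R^s(x))=|s|\qquad\text{for }|s|\le10\eta .
\end{equation}
Put $d_{C^0}(\phi,\psi)=\max_xd(\phi(x),\psi(x))$. With $\theta=\phi_g^1\circ(\phi_h^1)^{-1}$, define
\[
\sigma(h,g)=\max\big(\{0\}\cup\{|s| : s\in\cS(\theta),\ |s|\le10\eta\}\big).
\]
This is the largest of the short time shifts of the translated points of $\theta$. By \eqref{eq-geodesic},
\begin{equation}\label{eq-sigma}
\sigma(h,g)\le d_{C^0}(\phi_h^1,\phi_g^1).
\end{equation}

Finally, let $\overline W=\widehat W\cup M$ be the compact manifold with collar coordinate $1/r$, equipped with any Riemannian metric. Each $\Phi_H$ extends to a homeomorphism of $\overline W$ that equals $\phi_h^1$ on the boundary. We write $d_{\overline W}$ for the $C^0$-distance between such homeomorphisms.

\section{Main results and applications}

The first result concerns the whole module and holds for every $W$.

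\begin{theorem}[Stability]\label{thm-A}
There is $\ep>0$ with the following property. If $h$ and $g$ have extensions $H$ and $G$ with $d_{\overline W}(\Phi_H,\Phi_G)<\ep$, then
\[
\dint(\V_h,\V_g)\le\sigma(h,g)\le d_{C^0}(\phi_h^1,\phi_g^1).
\]
\end{theorem}

Let $c(a,h)$ be the infimum of those $s$ for which $a\in\SH(W)$ comes from $\HF(s\#h)$. The interleaving in Theorem \ref{thm-A} induces an automorphism $\iota$ of $\SH(W)$, and
$|c(a,h)-c(\iota a,g)|\le\sigma(h,g)$ whenever $c(a,h)$ is finite.

One would like to assume closeness on $M$ only. The conclusion of Theorem \ref{thm-A} is then false (Example \ref{ex-sphere}). The next two theorems describe what remains true. Let $\varrho\in(0,\infty]$ be the minimal period of a closed Reeb orbit of $\alpha$.

\begin{theorem}[Stability of windows]\label{thm-B}
There is $\ep>0$, depending only on $(M,\alpha)$ and the metric, such that $d_{C^0}(\phi_h^1,\phi_g^1)<\ep$ implies
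\begin{equation}\label{eq-B}
\dint(\V_h^\delta,\V_g^\delta)\le\sigma(h,g)\le d_{C^0}(\phi_h^1,\phi_g^1)
\end{equation}
for every finite $\delta\le\varrho$.
\end{theorem}

For a closed Reeb orbit that is contractible in $W$, let $\mu_-$ be its lower Conley--Zehnder index. This is the least index of a small non-degenerate perturbation of the linearized flow on $\xi$.

\begin{theorem}[Stability of finite bars]\label{thm-C}
Suppose that $M$ is connected, that $\pi_1(M)\to\pi_1(W)$ is onto, and that \emph{some} contact form $\alpha_0$ for $\xi$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] No closed Reeb orbit is contractible in $W$.
\item[(b)] $2c_1(W)=0$, and $\mu_-\ge3-n$ for every closed Reeb orbit that is contractible in $W$.
\end{itemize}
Then for \emph{every} contact form $\alpha$ there is $\ep>0$ such that $d_{C^0}(\phi_h^1,\phi_g^1)<\ep$ implies \eqref{eq-B} for all finite $\delta$, as well as
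\[
\dint(\V_h^{\rm fin},\V_g^{\rm fin})\le\sigma(h,g).
\]
If moreover $\SH(W)=0$, then $\V_h=\V_h^{\rm fin}$ and $\V_g=\V_g^{\rm fin}$, so the last estimate holds for the whole modules.
\end{theorem}

The proofs of Theorems \ref{thm-A} and \ref{thm-B} are given in Section \ref{sec-proofs}, and that of Theorem \ref{thm-C} in Section \ref{sec-descent}. Here are some consequences.

\begin{cor}[Descent]\label{cor-descent}
For every $W$ and every finite $\delta\le\varrho$, the barcode of $\V_h^\delta$ depends only on $\phi_h^1$. It is a globally Lipschitz function on $({\rm Cont}_0(M,\xi),d_{C^0})$. Hence it extends to the $C^0$-closure of this group, with values in the completion of the space of barcodes.
\end{cor}

\begin{proof}
Use Theorem \ref{thm-B} at distances below $\ep$. At larger distances, use that all bars of $\V_h^\delta$ have length at most $\delta$.
\end{proof}

\begin{cor}[Spheres and cosphere bundles]
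Let $\alpha$ be any contact form for $\xi$. If $W$ is the standard ball, then the whole barcode of $\V_h$ depends only on $\phi_h^1$, and it is locally $1$-Lipschitz for $d_{C^0}$. If $W=D^*Q$, with $Q$ closed and connected and $\dim Q\ge2$, the same holds for the finite bars.
\end{cor}

\begin{proof}
We apply Theorem \ref{thm-C}. The ball has $\SH=0$, and the round form has $\mu_-\ge n+1$. For a geodesic flow, $\mu_-$ is the Morse index, which suffices when $n\ge3$. When $n=2$, take a metric of constant curvature. Its contractible closed geodesics, if there are any, have index at least $1$.
\end{proof}

\begin{cor}[Contact homeomorphisms]
Suppose $\SH(W)\ne0$, and let $\phi$ be a uniform limit of elements $\phi_i\in{\rm Cont}_0(M,\xi)$. Then $\phi(x)$ lies on the Reeb orbit of $x$ for some $x\in M$.
\end{cor}

\begin{proof}
Let $h_i$ generate $\phi_i$, and fix a finite $\delta\le\varrho$. We may assume that $d_{C^0}(\phi_i,\phi_1)<\min\{\ep,\delta/2\}$ for all $i$. Since $\SH(W)\neq 0$, the module $\V_{h_1}$ has a bar $(p,\infty)$ with $p$ finite \cite{Ca1,DUZ2}. So $\V^\delta_{h_1}$ has the bar $(p,p+\delta)$. By Theorem \ref{thm-B}, each $\V_{h_i}^\delta$ has an endpoint within $\delta/2$ of $p$. These endpoints lie in $\cS(\phi_i)\cup(\cS(\phi_i)+\delta)$. Hence the maps $\phi_i$ have translated points with bounded time shifts, and we pass to a convergent subsequence.
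\end{proof}

We close this section with two comments.

\smallskip
(a) The bound $\sigma(h,g)$ only sees displacement along Reeb orbits. By the ball--box theorem, it is at most a constant times the \emph{square} of the $C^0$-distance for the Carnot--Carath\'eodory metric of $\xi$.

\smallskip
(b) We do not know whether the hypotheses of Theorem \ref{thm-C} can be dropped, nor whether $\varrho$ is the best possible length in Theorem \ref{thm-B}. Index conditions similar to ours appear in \cite{CFO}, in the proof that Rabinowitz Floer homology does not depend on the filling.

\section{Computational examples}

\begin{ex}[The constant $1$ is optimal]
Let $W$ be the ball, with Reeb period $1$. The bars of $\V_0$ are the intervals $(j,j+1)$, $j\in\Z$ \cite{Ca1}. For a small constant $g\equiv s$, the module $\V_g$ is $\V_0$ shifted by $s$. Therefore
\[
\dint(\V_0,\V_g)=\dint(\V_0^1,\V_g^1)=|s|=d_{C^0}(\id,\phi_g^1),
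\]
and equality holds in all three theorems.
\end{ex}

\begin{ex}[Closeness on $M$ does not control infinite bars]\label{ex-sphere}
Let $W=D^*S^n$ with the round metric, and let $g\equiv2\pi j$ with $j\in\mathbb N$. Then $\phi_g^1=\id$, and $\V_g$ is $\V_0$ shifted by $2\pi j$. The module $\V_0$ has bars $(p,\infty)$ with $p$ finite. Among them there is one with least $p$, by pointwise finite dimensionality. Hence $\dint(\V_0,\V_g)\ge2\pi j$.
\end{ex}

\begin{ex}[Comparison with the Hofer-type bounds]
Let $W=D^*T^n$ with the flat metric, and let $g$ be the restriction of $G=jp_1$ with $j\in\mathbb N$. Then $\Phi_G=\id$, so Theorem \ref{thm-A} gives $\dint(\V_0,\V_g)=0$. On the other hand $m_{0,g}=2j$, and $c(1,g)=j$ by \cite{Ca2}, while $c(1,0)=0$. So the Hofer distance in the universal cover is $j$. This also shows that the automorphism $\iota$ above cannot be omitted.
\end{ex}

\section{Filtered Floer homology and its windows}

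\subsection{The general theory}\label{sec-general}
Let $(Z,\lambda)$ be a Liouville domain with completion $\widehat Z$ and radial coordinate $\tau$. Let $\beta$ be the contact form on $\partial Z=\{\tau=1\}$, and let $\rho^s$ be its Reeb flow. By a \emph{Lagrangian} in $\widehat Z$ we mean a connected, non-compact, properly embedded exact Lagrangian $L$ that is conical on $\{\tau\ge1/4\}$ and has a primitive $f_L$ vanishing there. Put $\partial L=L\cap\partial Z$ and
\[
\cS(L,K)=\{s\mid\rho^s(\partial L)\cap\partial K\ne\emptyset\}.
\]
This \emph{spectrum} is closed, and it is nowhere dense by Sard's theorem. Slopes and endpoints of windows will always be taken outside the relevant spectra.

A \emph{radial Hamiltonian} is a function $F(\tau)$ that is constant on $\{\tau\le1/4\}$ and linear for large $\tau$. For $-\infty\le a<b<\infty$, let $\HF^{(a,b)}(L,K;F)$ be the Floer homology of the pair $(\phi_F^1(L),K)$ in the action window $(a,b)$, computed after a small compactly supported perturbation. In the conical part, a generator lies on a level where $F'(\tau)\in\cS(L,K)$, and its action is $\tau F'-F$. Elsewhere the action is $-F$ plus the difference of the primitives. The area of a holomorphic strip or triangle is the sum of the input actions minus the output action.

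Continuation maps for $F_1\le F_2$ do not increase action. So we can set
\[
\RF^{(a,b)}(L,K)=\varinjlim_{F(1)<0}\HF^{(a,b)}(L,K;F),\qquad \V^\delta(L,K)_s=\RF^{(s-\delta,s)}(L,K)
\]
for $0<\delta\le\infty$, and we abbreviate $\V^\infty(L,K)$ to $\V(L,K)$. These are the filtered groups defined by V-shaped Hamiltonians in \cite{CFO}, \cite[Sections 8 and 10]{CO} and \cite{BK}. For products and continuation elements of pairs of conical Lagrangians, see \cite[Section 3]{GPS}. We use the following standard properties.

\smallskip
\noindent\textbf{(F1)} For $a<b<c$, the groups $\RF^{(a,b)}$, $\RF^{(a,c)}$ and $\RF^{(b,c)}$ form a long exact sequence. If $[a,b]$ misses the spectrum, then $\RF^{(a,b)}=0$. For endpoints in a bounded range, allowing also $a=-\infty$, all these groups are computed by one finite dimensional filtered complex.

\smallskip
\noindent\textbf{(F2)} Counting triangles gives associative products
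\[
\V^\delta(L_0,L_1)_s\otimes\V^\delta(L_1,L_2)_{s'}\to\V^\delta(L_0,L_2)_{s+s'},\qquad \bu\otimes\bv\mapsto\bu\bv .
\]
They commute with the structure maps and with the truncations $\V^\delta\to\V^{\delta'}$, $\delta'<\delta$. For $b>0$ there is a unit $e\in\V^\delta(L,L)_b$, and multiplication by $e$ is the structure map of shift $b$. Before the limit is taken, the product adds the Hamiltonians, and $e$ is the continuation element, which acts by continuation maps.

\smallskip
We recall the reason for the last claim in (F1), as it is used again below. A cofinal family consists of smoothings $F$ of $T|\tau-1|$, lowered slightly and made constant for $\tau\le1/4$. The generators at the corner $\tau\approx1$ correspond to chords of signed length less than $T$ in absolute value, and their actions are close to these lengths. The actions of all other generators tend to $-\infty$ as $T\to\infty$. Let $F_s\le F$ follow $F$ until the slope at the corner reaches $s$, and continue linearly from there. The continuation map from $F_s$ to $F$ is triangular, and it is an isomorphism onto the subcomplex of action less than $s$. So $\V(L,K)_s$ is the Floer homology at slope $s$, and the direct system stabilizes. The five lemma gives the same for finite windows.

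By the normal form of a filtered complex, $\RF^{(a,b)}(L,K)$ has a basis indexed by the bars $(p,q)$ of $\V(L,K)$ that satisfy
\begin{equation}\label{eq-basis}
a<p<b<q\qquad\text{or}\qquad p<a<q<b
\end{equation}
(for $a$ finite). The natural maps between windows send a basis element to the element of the same bar and the same type if there is one, and to zero otherwise. In particular, $\V^\delta(L,K)$ arises from $\V(L,K)$ by the rule \eqref{eq-window}.

\subsection{Graphs}
Now let $\widehat Z=\widehat W\times\widehat W$, with the Liouville form of the second factor minus that of the first. Let $r_1,r_2$ be the radial coordinates, let $x,y\in M$ be the corresponding angular coordinates, and put $\nu=r_1/r_2$. Choose the positive homogeneous function $\tau$ equal to $r_2$ on $\{C^{-1}\le\nu\le C\}$. On this part of $\partial Z$ we have
\begin{equation}\label{eq-beta}
\beta=\alpha_y-\nu\,\alpha_x,\qquad\rho^s(x,y,\nu)=(x,\phi_R^s(y),\nu).
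\end{equation}
The constant $C$ is always taken so large that all Legendrians under consideration lie in the interior of this part. No other constant will depend on $C$.

The graph $\gr\Phi_H$ is conical at infinity. Its boundary is the Legendrian
\[
\Lambda_\phi=\{(x,\phi(x),\nu)\mid(\phi^*\alpha)_x=\nu\alpha_x\},\qquad\phi=\phi_h^1 .
\]
After conjugating by the Liouville flow, we assume that the non-conical part of each graph lies in $\{\max(\tau,r_2)<1/4\}$.

\begin{lemma}\label{lem-graph}
The module $\V(\gr\Phi_H,\gr\Phi_G)$ is isomorphic to the module of the contact isotopy $\phi_h^t\circ(\phi_g^t)^{-1}$.
\end{lemma}

\begin{proof}
Let $F$ be V-shaped as above. On $\gr\Phi_H$, the flows of $F(\tau)$ and $F(r_2)$ agree. So we are considering the pair formed by $\gr(\phi^1_{F(r)}\Phi_H)$ and $\gr\Phi_G$. For a product almost complex structure, folding cylinders into strips identifies its filtered Floer complex with the Hamiltonian Floer complex of $\phi^1_{F(r)}\Phi_H\Phi_G^{-1}$.

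A product structure is not cylindrical on $\widehat Z$. However, the two Lagrangians are disjoint at infinity and the areas of the strips are bounded. Monotonicity therefore confines the strips to a compact set, as in \cite[Section 3]{GPS}, regardless of how the structure is changed far away. So we may make it cylindrical at infinity without changing the complex.

The comparison of $F_s$ with $F$ applies to the Hamiltonian complex as well. It shows that the action filtration computes the module of the contact isotopy on a range that exhausts $\R$ as $T\to\infty$. Hence the two barcodes agree.
\end{proof}

\subsection{Isomorphisms of small action}
A \emph{$(b,\delta)$-isomorphism} between $L$ and $L'$ is a pair $\bu\in\V^\delta(L,L')_b$, $\bv\in\V^\delta(L',L)_b$ such that $\bu\bv=e$ and $\bv\bu=e$ at level $2b$. By (F2), multiplication by $\bu$ and $\bv$ then gives
\begin{equation}\label{eq-inter}
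\dint\big(\V^\delta(L,K),\V^\delta(L',K)\big)\le b\qquad\text{for every }K .
\end{equation}

\begin{dfn}
A collection of Lagrangians is \emph{separated} if, for any two members $L$ and $L'$, the set $\cS(L,L')\cap[-10\eta,10\eta]$ lies in $(-\eta,\eta)$, and equals $\{0\}$ when $L=L'$.
\end{dfn}

For a separated collection and $\delta\in\{5\eta,\infty\}$, the group $\V^\delta(L,L')_b$ does not depend on $b\in[\eta,3\eta]$, by (F1). By (F2), these groups are the morphism spaces of a category $\cC_\delta$. Again by (F1), we have the following.

\begin{lemma}\label{lem-lower}
Let $0<b<\eta$, and suppose $\cS(L,L')\cap[-10\eta,10\eta]\subset(-b,b)$. Then an isomorphism between $L$ and $L'$ in $\cC_\delta$ is a $(b,\delta)$-isomorphism. \qed
\end{lemma}

\section{Nearby Lagrangians}

\subsection{Contracting the graph}
The next proposition deforms the graph of any $C^0$-small contactomorphism towards $\Lambda_{\id}$. It is uniform over $\nu\in(0,\infty)$, and this is why conformal factors play no role later.

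\begin{prop}\label{prop-contract}
There are a neighbourhood $B$ of the diagonal in $M\times M$, a function $z$ on $B$, and a vector field $X$ on $B\times\R_{>0}$ with the following properties, where $\beta$ is given by \eqref{eq-beta}.
\begin{itemize}
\item[(1)] $\mathcal L_X\beta=\beta$, $\beta(X)=z$ and $Xz=z$. Moreover, $X$ vanishes on $\Lambda_{\id}$.
\item[(2)] The backward flow $\psi^{-t}$ of $X$ is defined for all $t\ge0$. For large $t$, it carries any compact set into any given neighbourhood of $\Lambda_{\id}$.
\item[(3)] A Reeb chord of length at most $10\eta$ with both ends in $B\times\R_{>0}$ has length less than $\eta$.
\item[(4)] If $\theta$ is a coorientation preserving contactomorphism whose graph lies in $B$, then $\Lambda_t=\psi^{-t}(\Lambda_\theta)$ is a closed Legendrian without Reeb chords of length at most $10\eta$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a connection on $TM$ that preserves $\xi$. Let $E$ be the set of pairs $(x,y)$ joined by a short geodesic of this connection that is tangent to $\xi$. Near the diagonal, $E$ is a hypersurface, it is symmetric in $x$ and $y$, and it is transverse to the Reeb field $R_y$ of the second factor. Hence $((x,y),z)\mapsto(x,\phi_R^z(y))$ gives coordinates $E\times(-c,c)$ near the diagonal, for some $c>0$. This defines $z$.

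Write $dz=d_xz+d_yz$. Then $d_yz(R)=1$. The function $k=-d_xz(R)$ equals $1$ on the diagonal, since $z$ vanishes there. Define vector fields $Y_x$ and $Y_y$, tangent to $\xi$ in the first and the second factor respectively, by
\[
\iota_{Y_x}d\alpha_x=k\alpha_x+d_xz,\qquad\iota_{Y_y}d\alpha_y=\alpha_y-d_yz .
\]
These equations are solvable because their right-hand sides vanish on $R$. Evaluating each equation on its own solution shows that $Y_xz=Y_yz=0$. Both fields and $k$ are invariant under the flow of $R_y$, and both fields vanish on the diagonal. Put
\[
Y=Y_y+\nu^{-1}Y_x+(\nu-k)\partial_\nu,\qquad X=Y+zR_y .
\]
Since $d\beta=d\alpha_y-\nu\,d\alpha_x-d\nu\wedge\alpha_x$, we find
\[
\iota_Xd\beta=(\alpha_y-d_yz)-(k\alpha_x+d_xz)-(\nu-k)\alpha_x=\beta-dz .
\]
Together with $\beta(X)=z$, this proves (1). In our coordinates, the flow of $X$ is the product of the flow of $Y$ on $E\times\R_{>0}$ with the map $z\mapsto e^tz$.

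For fixed $x$, the slice $\{y\mid(x,y)\in E\}$ is the disc $\{\exp_x v\mid v\in\xi_x\}$. The field $Y_y$ is tangent to it, and it is the Liouville field of the restriction of $\alpha$. This restriction vanishes on radial vectors, so it equals $\frac12d\alpha_x(v,dv)+O(|v|^2)$. Hence $Y_y=\frac12v+O(|v|^2)$. By the symmetry of $E$, the same holds for $Y_x/k$ on the slices with $y$ fixed. Thus the function $D=d(x,y)^2$ on $E$ satisfies
\[
Y_yD=D+O(D^{3/2}),\qquad Y_xD=kD+O(D^{3/2}).
\]
Choose $\gamma<\min\{c/5,\eta/4\}$ so small that, on $\{D<\gamma^2\}$, we have $Y_yD\ge D/2$, $Y_xD\ge0$ and $1/2\le k\le2$. There $YD\ge D/2$ for \emph{every} $\nu>0$. Let $B=\{D<\gamma^2,\ |z|<\gamma\}$.

Along the backward flow, $D$ and $z$ decay exponentially, and $\dot\nu=k-\nu$. So $\nu$ stays in a compact interval. It tends to $1$, because $k$ does. The convergence is uniform on compact sets, which proves (2).

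Points of $B$ satisfy $d(x,y)<2\gamma$. By \eqref{eq-geodesic}, a chord as in (3) has length less than $4\gamma<\eta$. It therefore stays in $\{|z|<c\}$, and its two ends have the same projection to $E\times\R_{>0}$. The Legendrian $\Lambda_\theta$ projects injectively to $E\times\R_{>0}$, since its points are determined by $x$. By the product form of the flow, so does $\Lambda_t$. This proves (4).
\end{proof}

\subsection{The local isomorphism}
We use the following theorem.

\begin{theorem}[\cite{FSS,Na,Ab,Kr}]\label{thm-nearby}
Let $Q$ be a closed connected manifold, and let $Q'\subset T^*Q$ be a closed connected exact Lagrangian. Then there are classes in $\HF(Q,Q')$ and $\HF(Q',Q)$ whose products, in either order, are the units.
\end{theorem}

In this generality it follows from \cite{Ab} and the vanishing of the Maslov class \cite{Kr}; see also \cite{AK}. Note that rank one local systems over $\Z_2$ are trivial. The theorem implies that any two such Lagrangians intersect. So a non-empty closed exact Lagrangian in $T^*Q$ is automatically connected.

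We say that Lagrangians $L_i$ \emph{approach $L$ at the boundary} if, for each tubular neighbourhood of $\partial L$ and all large $i$, the Legendrian $\partial L_i$ lies in that neighbourhood and meets all of its components. We say that they \emph{approach} $L$ if, in addition, each neighbourhood of the graph of $f_L|_{L\cap Z}$ in $Z\times\R$ contains the graph of $f_{L_i}|_{L_i\cap Z}$ for large $i$.

\begin{prop}\label{prop-local}
Let $\{L,L_1,L_2,\dots\}$ be separated.
\begin{itemize}
\item[(i)] If the $L_i$ approach $L$ at the boundary, then $L_i\cong L$ in $\cC_{5\eta}$ for large $i$.
\item[(ii)] If the $L_i$ approach $L$, then $L_i\cong L$ in $\cC_\infty$ for large $i$.
\end{itemize}
\end{prop}

\begin{proof}
We treat both cases together. Quantities that tend to zero uniformly as $i\to\infty$ are denoted by $o(1)$. By compactness, all elements of $\cS(L,L_i)\cap[-10\eta,10\eta]$ are $o(1)$. Put $l=|\tau-1|$ in case (i), and $l=\max\{\tau-1,0\}$ in case (ii).

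\smallskip
\emph{Step 1: a chart and a Hamiltonian.}
Identify a neighbourhood of $\Lambda=\partial L$ with a neighbourhood of the zero section in $J^1\Lambda$, so that $\beta=dz-p\,dq$. On the cone over it, put $P=\tau p$. Then
\[
\lambda=d(\tau z)-\lambda_{\rm can},\qquad\lambda_{\rm can}=P\,dq+z\,d\tau .
\]
This is a Weinstein chart for the conical part of $L$, with fibre coordinates $(P,z)$. In case (ii), extend it over the rest of $L\cap Z$. In both cases we obtain a chart $\{\|\cdot\|\le2c\}$ in the cotangent bundle of $L\cap\{l\le0.5\}$. Here $c>0$ is small, and the fibre norm equals $\max\{|P|,|z|\}$ where $l>0$.

For large $i$, the set $L_i\cap\{l\le0.5\}$ lies in the chart, and its fibre coordinates are $o(1)$. On it, $\lambda_{\rm can}$ has a primitive that is $o(1)$ and equals $\tau z$ on the conical part. Indeed, $\lambda+\lambda_{\rm can}$ has a primitive on the chart that extends $f_L$, and we subtract $f_{L_i}$ from it. Since $\partial L_i$ has no short chords, its projection $\ell_i$ to $T^*\Lambda$ is embedded.

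Fix $0<m<\min\{c/10,\eta\}$. Let $\chi:[0,\infty)\to[0,\infty)$ be convex, flat at $0$, positive elsewhere, and of slope $m$ on $[0.1,\infty)$. Put $F=\chi(l)$ on $\{l\le0.5\}\cup\{\tau\ge1\}$. In case (i), extend $F$ over $\{\tau\le0.5\}$ as a non-increasing function. Its constant value on $\{\tau\le1/4\}$ is taken larger than $\chi(0.5)+2\max|f_L|+2\max|f_{L_i}|$.

In the chart, $F$ is pulled back from the base, and its flow translates $z$ by $F'(\tau)$. Consider
\[
A_0=\phi_F^3(L),\qquad A_1=\phi_F^2(L_i),\qquad A_2=\phi_F^1(L),\qquad A_3=L_i .
\]
At an intersection point of two of these in $\{\tau\ge0.5\}$, we must have $F'=o(1)$. Hence $l=o(1)$ there, and the action is $o(1)$. In case (ii), the remaining intersection points also have action $o(1)$, because the primitives converge. We call all these generators \emph{small}. In case (i), the remaining generators have action at most $-\chi(0.5)$.

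Put $w=\chi(0.4)/2$, and fix $0<b<w/5$. For large $i$ and $1\le j\le4$, the window $(jb-w,jb)$ contains exactly the small generators.

\smallskip
\emph{Step 2: doubling.}
Over $\{0.1\le l\le0.5\}$, replace $L_i$ by
\[
\{(q,\ \kappa(\tau)p,\ \tau,\ \kappa'(\tau)z)\mid(q,p,z)\in\partial L_i\}
\]
in the coordinates $(q,P,\tau,z)$. Here $\kappa>0$ is a fixed function with $\kappa=\tau$ near $l=0.1$ and $l=0.5$, and $\kappa=1$ for $0.2\le l\le0.4$. The new Lagrangian is embedded because $\ell_i$ is, and $\kappa z$ is a primitive of $\lambda_{\rm can}$ on it.

Linear interpolation between $\tau$ and $\kappa$ gives an exact Lagrangian isotopy. During it, the four Lagrangians stay disjoint in this region, since their $z$-coordinates differ by at least $m-o(1)$. So the isotopy of their union extends to a Hamiltonian isotopy supported in the region. It changes neither the generators, nor their actions, nor the Floer groups and products. We keep the names $L_i$ and $A_j$.

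Let $N=L\cap\{l\le0.4\}$, and let $Q$ be its double. Near $\partial N$, the Lagrangian $L_i$ is now the product $\ell_i\times\{z=0\}$, and the primitive of $\lambda_{\rm can}$ is independent of $\tau$. So the part of $L_i$ over $N$ doubles to a closed embedded exact Lagrangian $Q_i\subset T^*Q$, with a primitive that is $o(1)$. It is non-empty over each component of $Q$. By Theorem \ref{thm-nearby}, it is isomorphic to the zero section $Q$.

\smallskip
\emph{Step 3: products in the double.}
Extend $F|_N$ to a function $\tilde F$ on $Q$ with $\tilde F\ge\chi(0.4)$ outside $N$, and pull it back to $T^*Q$. Let $1\le s\le4$. For any pair formed from $Q$ and $Q_i$, a generator for $s\tilde F$ has action $-s\tilde F+o(1)$. This is $o(1)$ for the generators over $N$, and at most $-2w+o(1)$ for the others.

Let $\mathcal G_j$ denote Floer homology for $j\tilde F$ in the window $(jb-w,jb)$. No action crosses the ends of these windows as $s$ varies. So the continuation maps $\mathcal G_1\to \mathcal G_3$ and $\mathcal G_2\to \mathcal G_4$ are isomorphisms.

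All generators have action less than $b$. Therefore the inverse isomorphisms from Step 2 give classes $\bu\in \mathcal G_1(Q,Q_i)$ and $\bv\in \mathcal G_1(Q_i,Q)$, whose two products are the continuation elements. In the sequence of right multiplications
\[
\mathcal G_1(Q,Q_i)\xrightarrow{\ \bv\ }\mathcal G_2(Q,Q)\xrightarrow{\ \bu\ }\mathcal G_3(Q,Q_i)\xrightarrow{\ \bv\ }\mathcal G_4(Q,Q),
\]
both compositions of consecutive arrows are continuation maps. Hence all three arrows are bijective. The same argument applies on the left. Thus
\begin{equation}\label{eq-bij}
\cdot\,\bv:\mathcal G_1(Q,Q_i)\to \mathcal G_2(Q,Q)\quad\text{and}\quad\bv\,\cdot:\mathcal G_1(Q,Q_i)\to \mathcal G_2(Q_i,Q_i)
\end{equation}
are bijective.

\smallskip
\emph{Step 4: confinement of the moduli spaces.}
The Lagrangians $A_0,\dots,A_3$ and their counterparts in $T^*Q$ agree over $N$. We use the same small perturbations for both, supported near the intersections. Fix an almost complex structure on the chart, independent of $i$. Over $\{0.2\le l\le0.3\}$, take it to be the product of a structure on $T^*\Lambda$ and the standard structure on the $(\tau,z)$-plane. Extend it to both ambient manifolds. Transversality is achieved by domain-dependent perturbations near the generators, again the same in both.

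We claim that, for large $i$ and in either manifold, every strip or triangle whose corners are all small lies in $\{l<0.3,\ \|\cdot\|<c\}$. Such a polygon has area $o(1)$. The Lagrangians lie in $\{\|\cdot\|<c/2\}$ over $N$, so a ball of fixed radius around a point of $\{l\le0.3,\ \|\cdot\|=c\}$ misses them. By the monotonicity lemma, the polygon avoids this set.

Suppose that the polygon reaches $l=0.3$. Then it crosses the region $\{|P|<c\}\times\Pi$, where $\Pi$ is one of the open rectangles $\{0.2<l<0.3,\ |z|<c\}$. Project the part of the polygon in this region to $\Pi$. The projection is proper, holomorphic and non-constant. It maps the boundary to four parallel lines, spaced $m$ apart. By the open mapping theorem, it covers a component of the complement of these lines. The area of the polygon is then at least $m/10$, a contradiction. This proves the claim.

\smallskip
Consequently, the window complexes and the two products in \eqref{eq-bij} coincide with those of the triples $(A_0,A_1,A_2)$ and $(A_1,A_2,A_3)$ in $\widehat Z$. So in $\widehat Z$ we have a class $\bv\in\HF^{(b-w,b)}(L_i,L;F)$, and classes $\bu,\bu'\in\HF^{(b-w,b)}(L,L_i;F)$ with $\bu\bv=e$ and $\bv\bu'=e$. Lower $F$ by a tiny constant and pass to the direct limit.

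In case (i), the resulting groups are the morphism spaces of $\cC_{5\eta}$, by (F1). In case (ii) all generators are small, so we may replace the lower ends of the windows by $-\infty$ before taking the limit. We then obtain the morphism spaces of $\cC_\infty$. In both cases $\bv$ has a left and a right inverse.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

Let $H$ and $G$ be extensions of $h$ and $g$. Put
\[
\theta=\phi_g^1\circ(\phi_h^1)^{-1},\qquad\Theta=\Phi_G\Phi_H^{-1},\qquad\sigma=\sigma(h,g).
\]
Let $L$ be the diagonal, $L'=\gr\Theta$ and $K=\gr\Phi_H^{-1}$. By Lemma \ref{lem-graph},
\[
\V(L,K)\cong\V_h,\qquad\V(L',K)\cong\V_g,\qquad\V(L,L)\cong\V(L',L')\cong\V_0 .
\]
Also $\cS(L',L)=\cS(\theta)=-\cS(L,L')$. The sets $\cS(L,L)=\cS(L',L')$ consist of $0$ and the Reeb periods, taken with both signs.

The $C^0$-distances are right invariant. So, for small $\ep$, the graph of $\theta$ lies in the set $B$ of Proposition \ref{prop-contract}. Put $\Lambda_t=\psi^{-t}(\Lambda_\theta)$ for $t\in[0,\infty)$, and $\Lambda_\infty=\Lambda_{\id}$. By that proposition, any collection of Lagrangians with these boundaries is separated. In particular $\sigma<\eta$. In view of \eqref{eq-sigma}, only the bounds by $\sigma$ need proof.

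\begin{proof}[Proof of Theorem \ref{thm-A}]
We extend the contraction $\psi^{-t}$ over the filling. On the cone over $B\times\R_{>0}$ we have $\lambda=r_2\beta$. Lift $X$ to this cone so that it preserves $r_2$. By Proposition \ref{prop-contract}(1),
\begin{equation}\label{eq-X}
\iota_Xd\lambda=\lambda-dS,\qquad\text{where }S=r_2z .
\end{equation}
At the points of $L$ we have $S=0$ and $dS=\lambda$. Since $\lambda$ vanishes on $TL$, a partition of unity extends $S$ from $\{r_2\ge1\}$ to a neighbourhood of all of $L$, keeping these two properties. Define $X$ there by \eqref{eq-X}.

The field $X$ vanishes on $L$. Its linearization $A$ satisfies $\omega(Av,v')+\omega(v,Av')=\omega(v,v')$, where $\omega=d\lambda$. Taking $v\in TL$ shows that $A$ induces the identity on the normal bundle of $L$. Also, $X$ is tangent to $\{r_2=2\}$. So there is a neighbourhood $U$ of $L\cap\{r_2\le2\}$ in $\{r_2\le2\}$ that the backward flow preserves and contracts uniformly to $L$.

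Let $\ep$ be small. If $d_{\overline W}(\Theta,\id)<\ep$, then the points of $L'$ with $r_2\le2$ lie in $U$, and the others lie in the cone over $B\times\R_{>0}$. Thus $L_t=\psi^{-t}(L')$ is defined for all $t\ge0$. It is a properly embedded exact Lagrangian with boundary $\Lambda_t$ and primitive
\[
f_{L_t}=S+e^{-t}(f_{L'}-S)\circ\psi^t .
\]
Outside a compact set independent of $t$, it is conical and this primitive vanishes. After applying the Liouville flow for one fixed time, all the $L_t$ are Lagrangians in the sense of Section \ref{sec-general}.

Put $L_\infty=L$. For every $t_0\in[0,\infty]$, the $L_t$ approach $L_{t_0}$ as $t\to t_0$. By Proposition \ref{prop-local}(ii), the isomorphism class of $L_t$ in $\cC_\infty$ is locally constant on $[0,\infty]$. Hence $L'\cong L$ in $\cC_\infty$. By Lemma \ref{lem-lower}, this one isomorphism is a $(b,\infty)$-isomorphism for every $b\in(\sigma,\eta)$. Now \eqref{eq-inter} gives the theorem.
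\end{proof}

From now on we assume only that $\theta$ is $C^0$-small on $M$.

\begin{lemma}\label{lem-short}
For every $b\in(\sigma,\eta)$ there is a $(b,5\eta)$-isomorphism $(\bu,\bv)$ between $L$ and $L'$.
\end{lemma}

\begin{proof}
By the Legendrian isotopy extension theorem, each $\Lambda_t$ with $t<\infty$ bounds a Lagrangian $L_t$, and we take $L_0=L'$. Put $L_\infty=L$. No continuity of the fillings in $t$ is required. For every $t_0\in[0,\infty]$, the $L_t$ approach $L_{t_0}$ at the boundary as $t\to t_0$. By Proposition \ref{prop-local}(i), the isomorphism class of $L_t$ in $\cC_{5\eta}$ is locally constant, hence constant. Apply Lemma \ref{lem-lower}.
\end{proof}

It remains to lengthen the window. The next lemma locates the obstructions to doing so.

\begin{lemma}\label{lem-obstruction}
Suppose that $\V(L,L')$ or $\V(L',L)$ has a bar $(p,q)$ with $-\infty<p<-10\eta$ and $q>-\eta$. Then $\RF^{(p-b',p+b')}(L,L)\ne0$ for a dense set of $b'\in(\sigma,\eta)$. In particular, $p\le\sigma-\varrho$.
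\end{lemma}

\begin{proof}
Let $\sigma<b<b'<\eta$ be generic. Truncate the classes $\bu$ and $\bv$ of Lemma \ref{lem-short} to windows of length $2b'<5\eta$. Right multiplication gives maps
\[
\RF^{(p-b-b',\,p-b+b')}(L,L')\xrightarrow{\ \bv\ }\RF^{(p-b',\,p+b')}(L,L)\xrightarrow{\ \bu\ }\RF^{(p+b-b',\,p+b+b')}(L,L').
\]
Their composition is the natural map. Both outer windows contain $p$ and lie below $q$. By \eqref{eq-basis} the composition is non-zero, so the middle group is non-zero. For $\V(L',L)$, multiply on the left, first by $\bu$ and then by $\bv$.

Letting $b'\to\sigma$, we find a point of $\cS(L,L)$ in $[p-\sigma,p+\sigma]$. This point is negative, so it is at most $-\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $b\in(\sigma,\eta)$ be generic, and let $\bu,\bv$ be as in Lemma \ref{lem-short}. If $\delta\le5\eta$, we truncate them and apply \eqref{eq-inter}.

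Now let $5\eta<\delta\le\varrho$. By \eqref{eq-basis}, the truncation
\[
\RF^{(b-\delta,b)}(L,L')\to\RF^{(b-5\eta,b)}(L,L')
\]
is onto unless $\V(L,L')$ has a bar $(p,q)$ with
\begin{equation}\label{eq-bad}
b-\delta<p<b-5\eta<q<b .
\end{equation}
There is no spectrum in $[-10\eta,-\eta]$, so such a bar has $p<-10\eta$ and $q>-\eta$. Lemma \ref{lem-obstruction} then gives $p\le\sigma-\varrho<b-\delta$, a contradiction. Hence $\bu$ lifts to the window of length $\delta$, and likewise so does $\bv$.

The only point of $\cS(L,L)=\cS(L',L')$ in $[2b-\delta,2b]$ is $0$. So the truncation from length $\delta$ to length $5\eta$ is an isomorphism on the groups that contain the two products. The lifts therefore form a $(b,\delta)$-isomorphism. Apply \eqref{eq-inter} and let $b\to\sigma$.
\end{proof}

\section{Descent of the finite bars}\label{sec-descent}

In this section we prove Theorem \ref{thm-C}. We keep the notation of Section \ref{sec-proofs}. In case (a) of the theorem, all statements about degrees are to be ignored.

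\subsection{Gradings}
For pairs formed from $L$ and $L'$, the generators are one-periodic orbits in $\widehat W$, and triangles unfold to pairs of pants. So the Floer groups split according to free homotopy classes. In case (b) they are also graded by $n-\mu_{\rm CZ}$, using a trivialization of the square of the canonical bundle. Degrees add under products, and the differential raises the degree by one. We have $\cC_{5\eta}(L,L)\cong\cC_{5\eta}(L',L')\cong H^*(M)$, concentrated in the trivial class \cite{CFO}.

Follow the isotopy $\phi_g^t(\phi_h^t)^{-1}$ from $\id$ to $\theta$, and return to $\id$ along short geodesics. This is a loop of maps $M\to M$, so the class $\zeta$ of its trajectories is central in $\pi_1(M)$. Since $\pi_1(M)\to\pi_1(W)$ is onto, $\zeta$ is central in $\pi_1(W)$. For small $\ep$, all of $\cC_{5\eta}(L',L)$ lies in the class $\zeta$, and all of $\cC_{5\eta}(L,L')$ lies in the class $\zeta^{-1}$. By centrality, the product of a class-$\zeta$ element and a class-$\zeta^{-1}$ element lies in the trivial class.

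We may assume that $\bu$ and $\bv$ are homogeneous. Indeed, $H^0(M)=\Z_2$, so $\bu_j\bv_{-j}=e$ for some pair of homogeneous components. Then $\bv_{-j}\bu_j$ is a non-zero idempotent of degree zero, so it also equals $e$.

Call the summand of $\V(L,L')$ of class $\zeta^{-1}$ and degree $|\bu|+1$ the \emph{obstruction summand}. Define that of $\V(L',L)$ in the same way, using $\zeta$ and $\bv$.

\begin{lemma}\label{lem-nobar}
Under the hypotheses of Theorem \ref{thm-C}, and for small $\ep$, the obstruction summands have no bar $(p,q)$ with $-\infty<p<-\eta<q<\eta$.
\end{lemma}

\begin{proof}
First let $\alpha=\alpha_0$. Such a bar has $p<-10\eta$. The proof of Lemma \ref{lem-obstruction} then produces a non-zero element of $\RF^{(p-b',p+b')}(L,L)$, of trivial class and of degree $1$. The generators of this group come from closed Reeb orbits traversed backwards. In case (a), none of them is contractible in $W$. In case (b), a contractible non-degenerate orbit of index $\mu$ contributes generators of degrees $n+\mu-1$ and $n+\mu$. So after perturbation all contractible generators have degree at least $n+\mu_--1\ge2$. In both cases we have a contradiction.

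For a general $\alpha$, let $f$ generate one of the isotopies $(\phi_g^t(\phi_h^t)^{-1})^{\pm1}$. The assertion says that, in the obstruction summand, the kernel of
\begin{equation}\label{eq-map}
\HF((-\eta)\#f)\to\HF(\eta\#f)
\end{equation}
lies in the image of $\HF(a\#f)$ for every $a<-\eta$. We check that this statement does not depend on the contact form.

Let $k_0$ be the contact Hamiltonian of the Reeb flow of $\alpha_0$, and choose $A$ with $A^{-1}\le k_0\le A$. For autonomous Hamiltonians $k_1\le k_2$, linear interpolation gives continuation maps $\HF(k_1\#f)\to\HF(k_2\#f)$ \cite{Ca1}. They are functorial and preserve the summands. Fix $s>0$ such that $A^3s$ is less than the constant $\eta$ of either form. Take $\ep$ so small that $\sigma<s$ for both forms. In the chain
\[
s\le Ask_0\le A^2s\le A^3sk_0,
\]
the composition of any two consecutive continuation maps is a structure map across an interval without spectrum, for one of the two forms. So all three maps are isomorphisms. The same holds for the negatives of these Hamiltonians.

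Thus the maps \eqref{eq-map} for the two forms are identified. The families $\{a\}_{a<0}$ and $\{ak_0\}_{a<0}$ are mutually cofinal, so the intersections of the images correspond as well. Finally, the obstruction summand is the same for both forms. Its class is topological. Its degree is one more than the lowest degree of the homology of the cone of \eqref{eq-map}, since this homology is a shifted copy of $H^*(M)$.
\end{proof}

\subsection{Passing to the limit}
For a pair of Lagrangians, put $\widehat\V_s=\varprojlim_{a\to-\infty}\RF^{(a,s)}$. The products of (F2) pass to this limit. For pairs formed from $L$ and $L'$, the group $\widehat\V_b$ does not depend on $b\in(\sigma,10\eta]$. So these groups form a category $\widehat\cC$, with a truncation functor $\widehat\cC\to\cC_{5\eta}$.

\begin{proof}[Proof of Theorem \ref{thm-C}]
The only bars \eqref{eq-bad} that can obstruct the lifting of $\bu$ or $\bv$ belong to the obstruction summands. By Lemma \ref{lem-nobar}, both classes lift to windows of every finite length. The sets of lifts are finite and non-empty, so there are lifts $\hat\bu$ and $\hat\bv$ to $\widehat\cC$.

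Write $\hat\bu\hat\bv=e+\mathbf n$. The truncation of $\mathbf n$ vanishes. Inverse limits of finite dimensional spaces are exact, so $\mathbf n$ comes from $\widehat\V(L,L)_{-\eta}$. Its $j$-th power comes from levels arbitrarily close to $-j\eta$, and hence vanishes in any fixed finite window for large $j$. So $\sum_{j\ge0}\mathbf n^j$ converges, and it inverts $\hat\bu\hat\bv$. The same applies to $\hat\bv\hat\bu$. Therefore $\hat\bu$ is an isomorphism in $\widehat\cC$.

It follows that, for every $b\in(\sigma,\eta)$, the modules $\widehat\V(L,K)$ and $\widehat\V(L',K)$ are $b$-interleaved. By truncation, so are $\V^\delta(L,K)$ and $\V^\delta(L',K)$ for every finite $\delta$. This proves \eqref{eq-B}.

Next, put $\V_{-\infty}=\varprojlim\V_a$. The inverse limit of the long exact sequences in (F1) gives
\[
0\to\operatorname{coker}(\V_{-\infty}\to\V_s)\to\widehat\V_s\to\ker(\V_{-\infty}\to\V_s)\to0 .
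\]
The right-hand term has injective structure maps. The left-hand term is the sum of the bars with finite left endpoint. So the elements of $\widehat\V$ that are eventually killed by the structure maps form a submodule isomorphic to $\V^{\rm fin}$. Any interleaving preserves this submodule. Hence $\dint(\V_h^{\rm fin},\V_g^{\rm fin})\le\sigma$.

Finally, the direct limit of $\V_h$ is $\SH(W)$, and its inverse limit is the dual space \cite{CFO,DUZ2}. If $\SH(W)=0$, then $\V_h$ has no infinite bars, and neither does $\V_g$.
\end{proof}

\end{document}
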